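\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,mathrsfs}
\usepackage[a4paper, margin=2.4cm]{geometry}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linkcolor=violet,citecolor=violet]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\mathchardef\mhyphen="2D
\newcommand{\pto}{\mathrel{\ooalign{\hfil$\mapstochar\mkern5mu$\hfil\cr$\to$\cr}}}
\newcommand{\tcat}[1]{\mathscr{#1}}
\newcommand{\ecat}[1]{\mathsf{#1}}
\newcommand{\vdcat}[1]{\mathbb{#1}}
\newcommand{\vect}[1]{\boldsymbol{#1}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\ACat}{\mathbb{A}\mhyphen\mathbf{Cat}}
\newcommand{\AProf}{\mathbb{A}\mhyphen\mathbb{P}\mathrm{rof}}
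\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Setlc}{\mathbf{Set}_{\mathrm{lc}}}
\newcommand{\Sethc}{\mathbf{Set}_{\mathrm{hc}}}
\newcommand{\twoCAT}{2\mhyphen\mathbf{CAT}}
\newcommand{\VDbl}{\mathbf{VDBL}}
\newcommand{\UVDbl}{\mathbf{UVDBL}}
\newcommand{\Enr}{\mathrm{Enr}}
\newcommand{\EEnr}{\mathbb{E}\mathrm{nr}}
\newcommand{\ob}{\mathrm{ob}}

\title{Enrichment is familial: a proof by generators and relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fujii and Lack proved that the 2-functor which assigns to a virtual double category its 2-category of enriched categories is familial, and in particular a parametric right 2-adjoint. Their proof goes through exponentiable morphisms, polynomial 2-functors, and the universal property of the module construction. We give a short elementary proof which uses none of these. The equations of enriched category theory are read as a presentation of a virtual double category, and a single comparison of definitions then yields both the left 2-adjoint and the split fibrations. We also recover the explicit form of the left 2-adjoint, and the version of the theorem for profunctors.
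\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Categories can be enriched over any virtual double category $\A$, in a way which includes enrichment over monoidal categories and over bicategories \cite{Lei02}. The small $\A$-categories form a 2-category $\ACat$, and change of base gives a 2-functor
\begin{equation}\label{eqn:Enr}
\Enr\colon\VDbl\to\twoCAT,\qquad \A\mapsto\ACat.
\end{equation}
Its value at the terminal object is the 2-category $\Setlc$ of sets and functions, with exactly one 2-cell from any function to any parallel one. Its value at $\A\to 1$ is the 2-functor $\ob\colon\ACat\to\Setlc$ which takes sets of objects.

The main theorem of Fujii and Lack \cite[Theorem~7.10]{FL25} is that \eqref{eqn:Enr} is \emph{familial} in the sense of Weber \cite{Web07}. This says two things: the induced 2-functor $\Enr_1\colon\VDbl\to\twoCAT/\Setlc$ has a left 2-adjoint, and each $\ob$ is a split fibration in $\twoCAT$, compatibly with change of base. The goal of this paper is a simpler proof of that theorem.

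The proof in \cite{FL25} factorizes $\Enr$ through the 2-category $\UVDbl$ of unital virtual double categories, as
\[
\VDbl\xrightarrow{\ \mathbb{M}\mathrm{at}\ }\VDbl\xrightarrow{\ \mathbb{M}\mathrm{od}\ }\UVDbl\xrightarrow{\ \mathscr{V}\ }\twoCAT.
\]
It shows that discrete opfibrations of virtual double categories are exponentiable, deduces that the first factor is polynomial, and constructs left 2-adjoints to the other two. It then applies two results of Weber, on familiality of polynomial 2-functors \cite{Web15} and on composites of familial 2-functors \cite{Web07}. Exponentiability for virtual double categories has since been studied much further \cite{Ark25,BLR26,CT26}, but this concerns just one step of the argument, and we know of no other proof of the theorem. An explicit left 2-adjoint $\LL$ is also described in \cite[Section~3]{FL25}; the verification of its universal property is omitted there in favour of the factorization.

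We argue as follows. Fix a 2-functor $F\colon\K\to\Setlc$. To lift $F$ along $\ob$ is to choose certain objects, morphisms, and multicells of $\A$, subject to certain equations. Since $F$ prescribes all the sets of objects, neither the list of things to be chosen nor the list of equations depends on $\A$. The two lists therefore \emph{present} a virtual double category $\LL F$, and the lifts $G$ of $F$ correspond by construction to the virtual double functors $\widehat G\colon \LL F\to\A$. The one thing to check is that, for lifts $G$ of $F$ and $H$ of $F'$, and for $\beta\colon F\to F'$, we have
\begin{equation}\label{eqn:key}
\{\text{2-natural transformations $G\to H$ over $\beta$}\}\ \cong\
\{\text{vertical transformations $\widehat G\to\widehat H\,\LL\beta$}\}.
\end{equation}
Naturality can be tested on generators, and the two sides turn out to be defined by the same five equations. Taking $\beta$ to be an identity gives the 2-adjunction. Taking the vertical transformation to be an identity gives the cartesian lifts. At no point do we need to know what the multicells of $\LL F$ are.

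The ingredients of this argument have a long history. Presentations come from many-sorted universal algebra \cite{BL70}, and the identification of homomorphisms with natural transformations goes back to Lawvere \cite{Law63}; see \cite{LP24} for presentations of double-categorical theories. When $\K$ is terminal, $G\mapsto\widehat G$ is the familiar view of an enriched category as a lax functor out of a chaotic category, originating in B\'enabou's polyads \cite{Ben67}. An $\infty$-categorical analogue of the resulting fibration is used in \cite{GH15}. The closest earlier argument is the proof of \cite[Theorem~2.1]{FL24}, which treats bicategories as bases and the free 2-cell as $\K$, and expresses the category of lifts as a limit of representables in order to show that $\Enr_1$ preserves limits.

The factorization above, and the families construction developed from it in \cite{FL25}, are of interest in their own right. Our proof bypasses them and does not reprove them.

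\subsection*{Convention on size}
As in \cite{FL25}, \emph{small} and \emph{large} refer to Grothendieck universes $\mathcal{U}_1\in\mathcal{U}_2$. The objects of $\Set$ are small, and those of $\VDbl$, $\UVDbl$, and $\twoCAT$ are large.

\subsection*{Outline of the paper}
Section~\ref{sec:defs} contains the definitions needed to state the theorem. The proof consists of Section~\ref{sec:pres}, on presentations, and Section~\ref{sec:main}, where we establish \eqref{eqn:key} and deduce Theorem~\ref{thm:main}. The last two sections are supplements, not used in the proof. In Section~\ref{sec:explicit} we identify $\LL F$ with the construction of Fujii and Lack, and in Section~\ref{sec:prof} we apply the same method to profunctors.

\section{Virtual double categories, enrichment, and familial 2-functors}\label{sec:defs}

In this section we fix notation, mostly following \cite{FL25}.

\subsection{Virtual double categories}
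A \emph{skeleton} is a category, whose morphisms are called \emph{vertical}, together with a directed graph on the same objects, whose edges $\Gamma\colon A\pto A'$ are called \emph{horizontal morphisms}. A map of skeleta is a functor and a graph map which agree on objects. A \emph{boundary} in a skeleton is a configuration
\[
\begin{tikzcd}
A_0 \ar[r,"\Gamma_1","\shortmid" marking] \ar[d,"u"'] & A_1 \ar[r,"\Gamma_2","\shortmid" marking] & \cdots \ar[r,"\Gamma_n","\shortmid" marking] & A_n \ar[d,"u'"]\\
B \ar[rrr,"\Delta"',"\shortmid" marking] &&& B'
\end{tikzcd}
\]
with $n\geq0$. Its \emph{top} is the path $\vect\Gamma=(\Gamma_1,\dots,\Gamma_n)$, its \emph{bottom} is $\Delta$, and its \emph{sides} are $u,u'$.

A \emph{virtual double category} \cite[Definition~2.1]{CS10} has a skeleton and, for each boundary, a set of \emph{multicells} $\theta\colon\vect\Gamma\Rightarrow\Delta$, called \emph{cells} when $n=1$. A \emph{row} $\vect\theta$ of length $m\geq1$ is a list $(\theta_1,\dots,\theta_m)$ of multicells, the right side of each being the left side of the next. It goes from the concatenation of their tops to the path formed by their bottoms. A row of length $0$ is a vertical morphism $u$, written $(u)$, and goes between empty paths. There are identity cells $1\colon\Gamma\Rightarrow\Gamma$ with identity sides. For a row $\vect\theta\colon\vect\Gamma\Rightarrow\vect\Delta$ and a multicell $\kappa\colon\vect\Delta\Rightarrow\Lambda$ there is a composite $\kappa\circ\vect\theta\colon\vect\Gamma\Rightarrow\Lambda$, whose sides are the composites of the outer sides. Rows can then be composed block by block, and the unit and associativity axioms say that paths and rows form a category.

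A \emph{virtual double functor} $M\colon\A\to\vdcat{B}$ is a map of skeleta and of multicells preserving boundaries, identities, and composites. A \emph{vertical transformation} $\sigma\colon M\to N$ has as \emph{components} a vertical morphism $\sigma_A\colon MA\to NA$ for each object $A$, and a cell $\sigma_\Gamma\colon M\Gamma\Rightarrow N\Gamma$ with sides $\sigma_A,\sigma_{A'}$ for each $\Gamma\colon A\pto A'$. These must be \emph{natural} at every vertical morphism $u\colon A\to B$ and every multicell $\theta\colon\vect\Gamma\Rightarrow\Delta$:
\[
\sigma_B\circ Mu=Nu\circ\sigma_A,\qquad \sigma_\Delta\circ M\theta=N\theta\circ\sigma_{\vect\Gamma}.
\]
Here $\sigma_{\vect\Gamma}$ is the row $(\sigma_{\Gamma_1},\dots,\sigma_{\Gamma_n})$, or $(\sigma_A)$ if $\vect\Gamma$ is the empty path at $A$. This defines the 2-category $\VDbl$.

\subsection{Enrichment}\label{subsec:enr}
Let $\A$ be a virtual double category. The 2-category $\ACat$ has the following objects, 1-cells, and 2-cells.
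\begin{itemize}
\item An \emph{$\A$-category} $\ecat{C}$ has a small set of objects $x$, objects $|x|$ of $\A$, horizontal morphisms $\ecat{C}(x,y)\colon|x|\pto|y|$, and multicells $\eta_x\colon()\Rightarrow\ecat{C}(x,x)$ and $\mu_{x,y,z}\colon(\ecat{C}(x,y),\ecat{C}(y,z))\Rightarrow\ecat{C}(x,z)$ with identity sides, such that
\begin{equation}\label{eqn:cat}
\begin{gathered}
\mu_{x,x,y}\circ(\eta_x,1)=1=\mu_{x,y,y}\circ(1,\eta_y),\\
\mu_{w,y,z}\circ(\mu_{w,x,y},1)=\mu_{w,x,z}\circ(1,\mu_{x,y,z}).
\end{gathered}
\end{equation}
\item An \emph{$\A$-functor} $f\colon\ecat{C}\to\ecat{D}$ has a function $x\mapsto fx$ on objects, vertical morphisms $f_x\colon|x|\to|fx|$, and cells $\omega^f_{x,y}\colon\ecat{C}(x,y)\Rightarrow\ecat{D}(fx,fy)$ with sides $f_x,f_y$, such that
\begin{equation}\label{eqn:fun}
\omega^f_{x,x}\circ\eta_x=\eta_{fx}\circ(f_x),\qquad
\omega^f_{x,z}\circ\mu_{x,y,z}=\mu_{fx,fy,fz}\circ(\omega^f_{x,y},\omega^f_{y,z}).
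\end{equation}
\item An \emph{$\A$-natural transformation} $\alpha\colon f\to g$ has multicells $\alpha_x\colon()\Rightarrow\ecat{D}(fx,gx)$ with sides $f_x,g_x$, such that
\begin{equation}\label{eqn:nat}
\mu_{fx,gx,gy}\circ(\alpha_x,\omega^g_{x,y})=\mu_{fx,fy,gy}\circ(\omega^f_{x,y},\alpha_y).
\end{equation}
\end{itemize}
Identities and composites of $\A$-functors are as in $\Set$ on objects, and are otherwise given by
\begin{align}
1_x&=1_{|x|}, & (hf)_x&=h_{fx}\circ f_x,\label{eqn:vert}\\
\omega^{1}_{x,y}&=1, & \omega^{hf}_{x,y}&=\omega^h_{fx,fy}\circ\omega^f_{x,y}.\label{eqn:comp1}
\end{align}
For $\alpha\colon f\to g$ and $\alpha'\colon g\to g'$, the identity, vertical composite, and whiskered 2-cells are given by
\begin{equation}\label{eqn:comp2}
\begin{aligned}
(1_f)_x&=\eta_{fx}\circ(f_x), &\qquad (\alpha'\cdot\alpha)_x&=\mu_{fx,gx,g'x}\circ(\alpha_x,\alpha'_x),\\
(h\alpha)_x&=\omega^h_{fx,gx}\circ\alpha_x, & (\alpha k)_w&=\alpha_{kw}\circ(k_w).
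\end{aligned}
\end{equation}

For a virtual double functor $M$, the 2-functor $\Enr(M)$ keeps sets of objects and applies $M$ to all other data. For a vertical transformation $\tau$, the component of $\Enr(\tau)$ at $\ecat{C}$ is the identity on objects, with vertical morphisms $\tau_{|x|}$ and cells $\tau_{\ecat{C}(x,y)}$. This defines \eqref{eqn:Enr}, where $\twoCAT$ consists of 2-categories, 2-functors, and 2-natural transformations.

A 2-functor $\K\to\Setlc=\Enr(1)$ is just a functor $\K_0\to\Set$ on the underlying category, and a 2-natural transformation between two of these is just a natural transformation.

\subsection{Familial 2-functors}
A \emph{splitting} of a functor $p$ is a class of $p$-cartesian morphisms, called \emph{chosen}, which contains the identities, is closed under composition, and has exactly one member with codomain $e$ over each morphism $b\to pe$. A \emph{split fibration} in a 2-category $\tcat{Y}$ is a 1-cell $p\colon E\to B$ with a splitting of each functor $\tcat{Y}(X,p)$, such that precomposition with any $X'\to X$ preserves chosen 2-cells.

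\begin{definition}[\cite{Web07}]
Let $R\colon\tcat{X}\to\tcat{Y}$ be a 2-functor, where $\tcat{X}$ has a terminal object $1$. It is a \emph{parametric right $2$-adjoint} if the induced $R_1\colon\tcat{X}\to\tcat{Y}/R1$ has a left 2-adjoint. It is \emph{familial} if moreover $R_1$ lifts to the 2-category of split fibrations over $R1$. Explicitly, each $RA\to R1$ can be made a split fibration in such a way that postcomposition with $RM$ preserves chosen 2-cells, for every 1-cell $M$ of $\tcat{X}$.
\end{definition}

\section{Presentations of virtual double categories}\label{sec:pres}

Once the skeleton is fixed, a virtual double category is a many-sorted algebra, with one sort for each boundary. It can therefore be specified by generators and relations in the usual way.

\begin{definition}
A \emph{presentation} consists of the following data.
\begin{itemize}
\item A large skeleton $S$.
\item A large set of \emph{generators}, each with a boundary in $S$. The \emph{terms} are the formal expressions built from generators and identity cells by composites $\kappa\circ\vect\theta$ with matching boundaries, including those of the form $\kappa\circ(u)$.
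\item A set of \emph{relations}, each an equation between two terms with the same boundary.
\end{itemize}
A \emph{model} in a virtual double category $\A$ is a map from $S$ to the skeleton of $\A$ together with, for each generator, a multicell of $\A$ with the corresponding boundary, such that the relations hold in $\A$.
\end{definition}

\begin{proposition}\label{prop:pres}
For each presentation there is a large virtual double category $\vdcat{P}$ with skeleton $S$, in which the generators name multicells, with the following properties.
\begin{enumerate}
\item Restriction to $S$ and the generators is a bijection from virtual double functors $\vdcat{P}\to\A$ to models in $\A$.
\item Given $M,N\colon\vdcat{P}\to\A$, a family of components $\sigma_A,\sigma_\Gamma$ is a vertical transformation $M\to N$ if and only if it is natural at the vertical morphisms and at the generators.
\end{enumerate}
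\end{proposition}

\begin{proof}
Take the terms modulo the least equivalence relation which is compatible with composition and contains the relations and all instances of the unit and associativity axioms. Equivalent terms have the same boundary, so this is a virtual double category $\vdcat{P}$. It is large because terms are finite.

(1) A model evaluates each term in $\A$, by recursion. Since the relations and the axioms hold in $\A$, equivalent terms have the same value. This gives a virtual double functor extending the model, and it is the only one because every multicell of $\vdcat{P}$ is represented by a term.

(2) For the nontrivial direction we use induction on terms. Naturality at identity cells is automatic. Suppose that $\sigma$ is natural at $\kappa\colon\vect\Delta\Rightarrow\Lambda$ and at each entry of a row $\vect\theta\colon\vect\Gamma\Rightarrow\vect\Delta$; for a row $(u)$, this means at the vertical morphism $u$. Then
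\[
\sigma_\Lambda\circ M\kappa\circ M\vect\theta
=N\kappa\circ\sigma_{\vect\Delta}\circ M\vect\theta
=N\kappa\circ N\vect\theta\circ\sigma_{\vect\Gamma},
\]
so $\sigma$ is natural at $\kappa\circ\vect\theta$.
\end{proof}

\section{The familial 2-functor \texorpdfstring{$\Enr$}{Enr}}\label{sec:main}

Let $\K$ be a large 2-category and $F\colon\K\to\Setlc$ a 2-functor. We abbreviate a pair $(K,x)$ with $x\in FK$ to $x$, and $(Ff)x$ to $fx$.

\begin{definition}\label{def:L}
Let $\LL F$ be the virtual double category with the following presentation.
\begin{itemize}
\item The vertical category is the category of elements of $F\colon\K_0\to\Set$. Thus there is an object for each $x\in FK$, and a vertical morphism $f_x\colon x\to fx$ for each 1-cell $f\colon K\to K'$ and each $x\in FK$.
\item There is one horizontal morphism $[x,y]\colon x\pto y$ for each $K$ and each $x,y\in FK$.
\item For each object $K$, 1-cell $f\colon K\to K'$, and 2-cell $\alpha\colon f\to g$ of $\K$, and for $x,y,z\in FK$, there are generators
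\[
\begin{array}{ll}
\eta_x\colon()\Rightarrow[x,x] & \text{with identity sides,}\\[2pt]
\mu_{x,y,z}\colon([x,y],[y,z])\Rightarrow[x,z]\qquad & \text{with identity sides,}\\[2pt]
\omega^f_{x,y}\colon[x,y]\Rightarrow[fx,fy] & \text{with sides $f_x,f_y$,}\\[2pt]
\alpha_x\colon()\Rightarrow[fx,gx] & \text{with sides $f_x,g_x$.}
\end{array}
\]
\item The relations are all instances of \eqref{eqn:cat}, \eqref{eqn:fun}, \eqref{eqn:nat}, \eqref{eqn:comp1}, and \eqref{eqn:comp2}. The identities and composites on the left-hand sides of the last two are now those of $\K$.
\end{itemize}
\end{definition}

Given $\beta\colon F\to F'$, we write $\beta x$ for $\beta_Kx$. Since $\beta fx=f\beta x$, the substitution $x\mapsto\beta x$ is a map of skeleta which takes generators to generators and relations to relations. It therefore defines $\LL\beta\colon\LL F\to\LL F'$, and $\beta\mapsto\LL\beta$ preserves identities and composites.

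We say that a 2-functor or 2-natural transformation with values in $\ACat$ lies \emph{over} its composite with $\ob\colon\ACat\to\Setlc$.

\begin{proposition}\label{prop:key}
Let $\A$ be a virtual double category.
\begin{enumerate}
\item There is a bijection $G\mapsto\widehat G$ from $2$-functors $\K\to\ACat$ over $F$ to virtual double functors $\LL F\to\A$.
\item Let $G$ lie over $F$ and $H$ over $F'$, and let $\beta\colon F\to F'$. There is a bijection $\sigma\mapsto\widehat\sigma$ from $2$-natural transformations $G\to H$ over $\beta$ to vertical transformations $\widehat G\to\widehat H\,\LL\beta$.
\item For $\sigma$ as in \textup{(2)} and any $2$-natural $\sigma'\colon H\to H'$, we have
\begin{equation}\label{eqn:hat-comp}
\widehat{1_G}=1_{\widehat G},\qquad \widehat{\sigma'\cdot\sigma}=(\widehat{\sigma'}\,\LL\beta)\cdot\widehat\sigma.
\end{equation}
\item For $M,N\colon\A\to\vdcat{B}$ and $\tau\colon M\to N$, the bijections take $\Enr(M)G$, $\Enr(M)\sigma$, and $\Enr(\tau)G$ to $M\widehat G$, $M\widehat\sigma$, and $\tau\widehat G$ respectively.
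\end{enumerate}
\end{proposition}

\begin{proof}
(1) Consider a model in $\A$ of the presentation of $\LL F$. Its values at $x$, $[x,y]$, $\eta_x$, and $\mu_{x,y,z}$, subject to \eqref{eqn:cat}, amount to an $\A$-category $GK$ with set of objects $FK$, for each $K$. Its values at $f_x$ and $\omega^f_{x,y}$, subject to \eqref{eqn:fun}, amount to an $\A$-functor $Gf$ acting as $Ff$ on objects, for each $f$. Its values at $\alpha_x$, subject to \eqref{eqn:nat}, amount to an $\A$-natural transformation $G\alpha$, for each $\alpha$. The remaining conditions on a model are functoriality on vertical morphisms, which is \eqref{eqn:vert}, and the relations \eqref{eqn:comp1} and \eqref{eqn:comp2}. They say that $G$ preserves identities and composites of 1-cells, identities and vertical composites of 2-cells, and whiskering; that is, that $G$ is a 2-functor. Now apply Proposition~\ref{prop:pres}(1).

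(2) A 2-natural transformation $\sigma$ over $\beta$ consists of $\A$-functors $\sigma_K\colon GK\to HK$ acting as $\beta_K$ on objects. So its data are vertical morphisms and cells
\[
\sigma_x\colon\widehat Gx\to\widehat H(\beta x),\qquad
\sigma_{x,y}\colon\widehat G[x,y]\Rightarrow\widehat H[\beta x,\beta y],
\]
the latter with sides $\sigma_x,\sigma_y$. These are exactly the data of a family of components $\widehat\sigma$ from $\widehat G$ to $\widehat H\,\LL\beta$. The conditions on $\sigma$ are
\begin{align*}
\sigma_{x,x}\circ\widehat G\eta_x&=\widehat H\eta_{\beta x}\circ(\sigma_x),\\
\sigma_{x,z}\circ\widehat G\mu_{x,y,z}&=\widehat H\mu_{\beta x,\beta y,\beta z}\circ(\sigma_{x,y},\sigma_{y,z}),\\
\sigma_{fx}\circ\widehat Gf_x&=\widehat Hf_{\beta x}\circ\sigma_x,\\
\sigma_{fx,fy}\circ\widehat G\omega^f_{x,y}&=\widehat H\omega^f_{\beta x,\beta y}\circ\sigma_{x,y},\\
\sigma_{fx,gx}\circ\widehat G\alpha_x&=\widehat H\alpha_{\beta x}\circ(\sigma_x).
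\end{align*}
Indeed, the first two are the axioms \eqref{eqn:fun} for $\sigma_K$. By \eqref{eqn:vert} and \eqref{eqn:comp1}, the next two say that $\sigma_{K'}\,Gf=Hf\,\sigma_K$, which holds on objects because $\beta$ is natural. By \eqref{eqn:comp2}, the last says that $\sigma_{K'}\,G\alpha=H\alpha\,\sigma_K$. But these five equations also say that $\widehat\sigma$ is natural at $\eta_x$, $\mu_{x,y,z}$, $f_x$, $\omega^f_{x,y}$, and $\alpha_x$ respectively. Now apply Proposition~\ref{prop:pres}(2).

(3) By \eqref{eqn:vert} and \eqref{eqn:comp1}, the data of $1_G$ are identities, and those of $\sigma'\cdot\sigma$ are $\sigma'_{\beta x}\circ\sigma_x$ and $\sigma'_{\beta x,\beta y}\circ\sigma_{x,y}$.

(4) The data of $\Enr(M)G$ and $\Enr(M)\sigma$ are obtained by applying $M$ to those of $G$ and $\sigma$. The data of $\Enr(\tau)G$ are $\tau_{\widehat Gx}$ and $\tau_{\widehat G[x,y]}$.
\end{proof}

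\begin{theorem}[{\cite[Theorem~7.10]{FL25}}]\label{thm:main}
Enrichment defines a familial $2$-functor $\Enr\colon\VDbl\to\twoCAT$.
\end{theorem}

\begin{proof}
Taking $\beta=1_F$ in Proposition~\ref{prop:key}(1)--(3) gives an isomorphism of categories
\[
(\twoCAT/\Setlc)(F,\Enr_1\A)\cong\VDbl(\LL F,\A),
\]
which is 2-natural in $\A$ by (4). Since there is such a representation for every $F$, the 2-functor $\Enr_1$ has a left 2-adjoint.

Call a morphism $\sigma$ of $\twoCAT(\K,\ACat)$ \emph{chosen} if $\widehat\sigma$ is an identity. By \eqref{eqn:hat-comp}, identities are chosen and chosen morphisms compose. Given $H$ over $F'$ and $\beta\colon F\to F'$, there is exactly one chosen $\sigma\colon G\to H$ over $\beta$; its domain is determined by $\widehat G=\widehat H\,\LL\beta$. To see that $\sigma$ is cartesian, take $J$ over $F''$ and $\gamma\colon F''\to F$. The morphisms $J\to G$ over $\gamma$ and the morphisms $J\to H$ over $\beta\gamma$ both correspond to the vertical transformations
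\[
\widehat J\to\widehat G\,\LL\gamma=\widehat H\,\LL(\beta\gamma),
\]
and by \eqref{eqn:hat-comp} composition with $\sigma$ corresponds to the identity function. Thus we have a splitting of $\twoCAT(\K,\ob)$.

Finally, $\sigma$ is chosen just when all the $\sigma_x$ and $\sigma_{x,y}$ are identities in $\A$. This condition is preserved by precomposition with any 2-functor $\K'\to\K$, so $\ob$ is a split fibration in $\twoCAT$. It is also preserved by postcomposition with any $\Enr(M)$, so $\Enr$ is familial.
\end{proof}

\begin{remark}
The vertical category of $\LL F$ is usually not discrete, so the construction leads outside bicategories and monoidal categories. This cannot be avoided: for neither of these classes of bases is $\Enr$ a parametric right 2-adjoint \cite[Remarks~3.3 and~3.4]{FL25}.
\end{remark}

\section{The multicells of \texorpdfstring{$\LL F$}{LF}}\label{sec:explicit}

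In this section we compute $\LL F$ from its presentation, and so recover \cite[Theorem~3.1]{FL25}.

A boundary in $\LL F$ is given by elements $x_0,\dots,x_n$ of some $FK$ and a parallel pair $f,g\colon K\to K'$; its sides are $f_{x_0}$ and $g_{x_n}$. The virtual double category described by Fujii and Lack, which we call $\LL'F$, has the same skeleton, and its multicells with this boundary are the 2-cells $f\to g$ of $\K$. Its identity cells are identity 2-cells, and
\[
\kappa\circ(\theta_1,\dots,\theta_m)=\kappa\ast(\theta_m\cdot\ldots\cdot\theta_1),\qquad \kappa\circ(f_x)=\kappa\ast1_f,
\]
where $\ast$ is horizontal composition in $\K$. Associativity follows from the interchange law.

\begin{proposition}\label{prop:explicit}
There is an isomorphism $\LL F\cong\LL'F$ which is the identity on skeleta.
\end{proposition}

\begin{proof}
Send $\eta_x$, $\mu_{x,y,z}$, and $\omega^f_{x,y}$ to identity 2-cells, and $\alpha_x$ to $\alpha$. All terms in \eqref{eqn:cat}, \eqref{eqn:fun}, and \eqref{eqn:comp1} become identity 2-cells, both sides of \eqref{eqn:nat} become $\alpha$, and both sides of the four equations \eqref{eqn:comp2} become $1_f$, $\alpha'\cdot\alpha$, $h\alpha$, and $\alpha k$ respectively. So we obtain $E\colon\LL F\to\LL'F$, and must show that it is bijective on multicells with a given boundary.

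We work in $\LL F$, omitting the element subscripts, which are determined by the boundaries. Write $\theta\odot\theta'$ for $\mu\circ(\theta,\theta')$; this is associative by \eqref{eqn:cat}. Put $\mu^0=\eta$ and $\mu^{n+1}=\mu^n\odot1$, so that $\mu^1=1$ and $\mu^m\odot\mu^n=\mu^{m+n}$. For $\alpha\colon f\to g$, put $\omega^\alpha=\alpha\odot\omega^g$; this is the usual two-variable form of an enriched natural transformation, as in \cite[Section~2]{FL24}. Then $E(\omega^\alpha\circ\mu^n)=\alpha$. It therefore suffices to show that every multicell is \emph{normal}, meaning of the form $\omega^\alpha\circ\mu^n$.

For $\alpha'\colon g\to g'$ and a 1-cell $h$ with domain $K'$, the relations give
\begin{align*}
\omega^\alpha\circ\eta&=\alpha\odot(\eta\circ(g_x))=\alpha,\\
\omega^h\circ\omega^\alpha&=(\omega^h\circ\alpha)\odot(\omega^h\circ\omega^g)=\omega^{h\alpha},\\
\omega^\alpha\odot\omega^{\alpha'}&=\alpha\odot\omega^g\odot\alpha'\odot\omega^{g'}
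=\alpha\odot\alpha'\odot\omega^{g'}\odot\omega^{g'}=\omega^{\alpha'\cdot\alpha}\circ\mu.
\end{align*}
By the unit and associativity axioms, every multicell is built from identity cells by composites $\kappa\circ\vect\theta$ in which $\kappa$ is a generator, and we use induction on this construction. An identity cell is $\omega^\alpha\circ\mu^1$ with $\alpha=1_{1_K}$. If $\kappa$ is a nullary generator, then $\kappa\circ(u)$ is of the form $\alpha_x$ by \eqref{eqn:comp2}, and so is normal by the first equation. For the generators $\omega^h$ and $\mu$, the other two equations give
\[
\omega^h\circ(\omega^\alpha\circ\mu^n)=\omega^{h\alpha}\circ\mu^n,\qquad
(\omega^\alpha\circ\mu^m)\odot(\omega^{\alpha'}\circ\mu^n)=\omega^{\alpha'\cdot\alpha}\circ\mu^{m+n}.\qedhere
\]
\end{proof}

\section{The familial 2-functor \texorpdfstring{$\EEnr$}{Enr for profunctors}}\label{sec:prof}

On the way to Theorem~\ref{thm:main}, Fujii and Lack prove its analogue for the virtual double category $\AProf$ of $\A$-categories, $\A$-functors, and $\A$-profunctors. In this section we obtain that result too, by lengthening the list of generators.

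We first recall $\AProf$; see \cite[Section~2]{CS10} and \cite[Section~7.1]{FL25}.
\begin{itemize}
\item A horizontal morphism $P\colon\ecat{C}\pto\ecat{D}$ consists of horizontal morphisms $P(x,y)\colon|x|\pto|y|$ and multicells $\lambda\colon(\ecat{C}(x',x),P(x,y))\Rightarrow P(x',y)$ and $\rho\colon(P(x,y),\ecat{D}(y,y'))\Rightarrow P(x,y')$ with identity sides, such that
\begin{equation}\label{eqn:prof}
\begin{gathered}
\lambda\circ(\eta,1)=1=\rho\circ(1,\eta),\qquad \rho\circ(\lambda,1)=\lambda\circ(1,\rho),\\
\lambda\circ(\mu,1)=\lambda\circ(1,\lambda),\qquad \rho\circ(1,\mu)=\rho\circ(\rho,1).
\end{gathered}
\end{equation}
\item A multicell $\theta\colon(P_1,\dots,P_n)\Rightarrow Q$ with sides $f,g$ consists of multicells
\[
\theta_{x_0,\dots,x_n}\colon(P_1(x_0,x_1),\dots,P_n(x_{n-1},x_n))\Rightarrow Q(fx_0,gx_n)
\]
with sides $f_{x_0},g_{x_n}$, such that
\begin{equation}\label{eqn:multi}
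\begin{aligned}
\lambda\circ(\omega^f,\theta)&=\rho\circ(\theta,\omega^g) &&(n=0),\\
\lambda\circ(\omega^f,\theta)&=\theta\circ(\lambda,1,\dots,1) &&(n\geq1),\\
\rho\circ(\theta,\omega^g)&=\theta\circ(1,\dots,1,\rho) &&(n\geq1),\\
\theta\circ(\dots,\rho,1,\dots)&=\theta\circ(\dots,1,\lambda,\dots)\quad &&(n\geq2).
\end{aligned}
\end{equation}
Identities and composites of multicells are computed componentwise in $\A$.
\end{itemize}

A \emph{unital} virtual double category has, at each object $D$, a specified $\mathrm{I}_D\colon D\pto D$ and a specified multicell $\iota^D\colon()\Rightarrow\mathrm{I}_D$ with identity sides which is opcartesian \cite[Section~5]{CS10}; we shall not use this last condition. The 1-cells of $\UVDbl$ preserve $\mathrm{I}$ and $\iota$ strictly, and its 2-cells are all vertical transformations. In $\AProf$ one takes $\mathrm{I}_{\ecat{C}}(x,y)=\ecat{C}(x,y)$, with $\lambda=\rho=\mu$ and $\iota=\eta$. Change of base is defined as in Section~\ref{subsec:enr}, a vertical transformation $\tau$ giving the cells $\tau_{P(x,y)}$ at $P$. This defines $\EEnr\colon\VDbl\to\UVDbl$, with $\EEnr(\A)=\AProf$.

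\begin{theorem}[{\cite[Theorem~7.7]{FL25}}]
The assignment $\A\mapsto\AProf$ is a familial $2$-functor $\VDbl\to\UVDbl$.
\end{theorem}

\begin{proof}
The object $\EEnr(1)=\Sethc$ has vertical category $\Set$, one horizontal morphism from any set to any set, and one multicell for each boundary. So the 1-cells $\vdcat{D}\to\Sethc$ of $\UVDbl$ are the functors $F$ from the vertical category of $\vdcat{D}$ to $\Set$, and the 2-cells are the natural transformations.

Given $F$, we modify Definition~\ref{def:L} as follows.
\begin{itemize}
\item The vertical category is the category of elements of $F$.
\item There is a horizontal morphism $\Gamma(x,y)\colon x\pto y$ for each $\Gamma\colon D\pto D'$, $x\in FD$, and $y\in FD'$. We put $[x,y]=\mathrm{I}_D(x,y)$.
\item The generators are $\eta_x$, $\mu_{x,y,z}$, and $\omega^f_{x,y}$ as before, together with $\lambda^\Gamma_{x',x,y}$ and $\rho^\Gamma_{x,y,y'}$ for each horizontal morphism $\Gamma$ of $\vdcat{D}$, and $\theta_{x_0,\dots,x_n}$ for each multicell $\theta$ of $\vdcat{D}$. Their boundaries are as in the description of $\AProf$.
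\item The relations are \eqref{eqn:cat}, \eqref{eqn:fun}, \eqref{eqn:comp1}, \eqref{eqn:prof}, and \eqref{eqn:multi}, the componentwise formulas for the identity cells and composite multicells of $\vdcat{D}$, and the equations $\lambda^{\mathrm{I}_D}=\rho^{\mathrm{I}_D}=\mu$ and $\iota^D_x=\eta_x$.
\end{itemize}
A model in $\A$ is then precisely a 1-cell $G\colon\vdcat{D}\to\AProf$ of $\UVDbl$ over $F$. This is the analogue of Proposition~\ref{prop:key}(1), and $\LL\beta$ is again defined by substitution.

A vertical transformation $\sigma\colon G\to H$ over $\beta$ consists of $\A$-functors $\sigma_D$ and cells $\sigma_\Gamma$ of $\AProf$. The cells $\omega^{\sigma_D}$ are redundant: by \eqref{eqn:cat}, the third equation of \eqref{eqn:multi} for $\sigma_{\mathrm{I}_D}$, and naturality at $\iota^D$, we have componentwise
\[
\sigma_{\mathrm{I}_D}=\sigma_{\mathrm{I}_D}\circ\mu\circ(\eta,1)
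=\mu\circ(\sigma_{\mathrm{I}_D}\circ\eta,\ \omega^{\sigma_D})
=\mu\circ(\eta\circ(\sigma_x),\ \omega^{\sigma_D})=\omega^{\sigma_D}.
\]
The remaining data $\sigma_x$ and $(\sigma_\Gamma)_{x,y}$ are those of a family of components $\widehat\sigma$ from $\widehat G$ to $\widehat H\,\LL\beta$. As before, the $\sigma_D$ are $\A$-functors, natural at the vertical morphisms of $\vdcat{D}$, just when $\widehat\sigma$ is natural at all $\eta$, $\mu$, $f_x$, and $\omega^f$. The equations \eqref{eqn:multi} for $\sigma_\Gamma$ say that $\widehat\sigma$ is natural at $\lambda^\Gamma$ and $\rho^\Gamma$. Naturality of $\sigma$ at $\theta$ says that $\widehat\sigma$ is natural at each $\theta_{x_0,\dots,x_n}$. By Proposition~\ref{prop:pres}(2), this gives the analogue of Proposition~\ref{prop:key}(2). Parts (3) and (4) again hold because composition and change of base are computed componentwise.

The proof of Theorem~\ref{thm:main} now applies, with $\vdcat{D}$ in place of $\K$ and $(\sigma_\Gamma)_{x,y}$ in place of $\sigma_{x,y}$.
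\end{proof}

\end{document}
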